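\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\a}{\mathsf a}
\renewcommand{\b}{\mathsf b}
\renewcommand{\c}{\mathsf c}
\renewcommand{\d}{\mathsf d}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ii}{\mathtt i}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\TV}[1]{\left\lVert #1\right\rVert_{\mathrm{TV}}}
\newcommand{\iv}[1]{\llbracket #1\rrbracket}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.} }

\title[The sharp approximation rate for the open ASEP]{The sharp rate of approximation for the stationary measure of the open ASEP in the maximal current phase}
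\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the stationary measure of the open asymmetric simple exclusion process (ASEP) in the maximal current phase, with asymmetry $q\in(0,1)$ and general boundary rates. Schmid and Yang proved that, at distance $r$ from the boundaries, it is within total variation distance $O(r^{-1/2})$ of a measure built from a lazy random walk excursion, and they asked whether this rate is sharp. We show that the true rate is $r^{-3/4}$. More precisely, on any interval of length $\ell\ge\ell_0$ at distance $r$ from the boundaries, the total variation distance is of order $\min(\ell,r)^{3/4}r^{-3/2}$. We also obtain matching upper and lower bounds for the meander approximations on the boundaries of the phase. The upper bounds rest on an intertwining with the totally asymmetric process and an energy estimate for a random walk in a wedge of angle $2\pi/3$. The lower bounds use a four-site identity which holds only for $q=0$, together with an eigenvalue bound for a spherical triangle.
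\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Preface}

The open ASEP describes particles which move with a drift on a finite segment, exclude each other, and are exchanged with two reservoirs. In its maximal current phase, the stationary height function fluctuates like the sum of a Brownian motion and an independent Brownian excursion \cite{DEL,BW}. Schmid and Yang \cite{SY3} recently proved a microscopic version of this fact. They compared the occupation variables at distance at least $r$ from the reservoirs with a configuration read off from a lazy random walk excursion. For the totally asymmetric process (TASEP), they bounded the total variation distance by $O(r^{-1})$ and showed that this is optimal for generic boundary rates. For partial asymmetry they obtained $O(r^{-1/2})$, and left open whether this bound is sharp.

We answer this question. For every partial asymmetry and all boundary rates in the phase, the distance is of order $r^{-3/4}$. The error of order $r^{-1}$ for the TASEP is caused by the reservoirs. The larger error of order $r^{-3/4}$ is caused by the asymmetry parameter, and is created inside the observed interval. Its exponent comes from the probability that two independent random walks both stay below a third one.

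\subsection{The open ASEP}

We follow the notation of \cite{SY3}, and write $\iv{m,n}=[m,n]\cap\mathbb Z$. The open ASEP is a Markov chain on configurations $\tau\in\{0,1\}^N$. A particle jumps to an empty neighboring site at rate $1$ to the right and at rate $q\in[0,1)$ to the left. Particles are created at site $1$ at rate $\alpha>0$ and removed there at rate $\gamma\ge0$. At site $N$ they are removed at rate $\beta>0$ and created at rate $\delta\geq0$. The boundary rates are encoded by $\a,\b\ge0$ and $\c,\d\in(-1,0]$, where
\begin{equation}\label{eq:abcd}
\a+\c=\frac{1-q-\alpha+\gamma}{\alpha},\qquad \a\c=-\frac\gamma\alpha,\qquad
\b+\d=\frac{1-q-\beta+\delta}{\beta},\qquad \b\d=-\frac\delta\beta .
\end{equation}
We write $\mu_N=\mu_N^{(q,\a,\b,\c,\d)}$ for the stationary measure. The maximal current phase is given by $\a,\b<1$, and its boundaries within the fan region $\a\b<1$ are $\a<\b=1$ and $\b<\a=1$. The particle-hole duality $\tau_i\mapsto1-\tau_{N+1-i}$ maps $\mu_N^{(q,\a,\b,\c,\d)}$ to $\mu_N^{(q,\b,\a,\d,\c)}$; see \cite[Lemma 2.10]{SY3}.

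The reference measures are the following. Take $N$ steps of a random walk started at $0$, with increments $-1,0,1$ of probabilities $\frac14,\frac12,\frac14$. Set $\tau_i=1$ if step $i$ goes up, $\tau_i=0$ if it goes down, and toss a fair coin otherwise. If the walk is conditioned to stay nonnegative, the law of $\tau$ is $\P_N^{\mathsf{mea}}$. If it is also conditioned to end at $0$, the law is $\P_N^{\mathsf{exc}}$. The particle-hole duality preserves $\P_N^{\mathsf{exc}}$, and the image of $\P_N^{\mathsf{mea}}$ under it is denoted by $\P_N^{\mathsf{revmea}}$.

\subsection{Statement of the main results}

Throughout, we consider a nonempty interval
\[
I=\iv{m,N-k+1}\subseteq\iv{1,N},\qquad \ell=|I|=N-m-k+2,
\]
and a subscript $I$ denotes the marginal law of $(\tau_i)_{i\in I}$.

\begin{theorem}\label{thm:upper}
Assume $q\in(0,1)$ and $\c,\d\in(-1,0]$. There is $C<\infty$, depending only on $q,\a,\b,\c,\d$, such that the following hold for all $N$ and $I$.
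\begin{enumerate}
\item If $\a,\b\in[0,1)$, then with $r=\min(m,k)$,
\[
\TV{\mu_{N,I}-\P^{\mathsf{exc}}_{N,I}}\le C\,\frac{\min(\ell,r)^{3/4}}{r^{3/2}} .
\]
\item If $\a\in[0,1)$, $\b=1$ and $I=\iv{m,N}$, then
\[
\TV{\mu_{N,I}-\P^{\mathsf{mea}}_{N,I}}\le C\,\frac{\min(\ell,m)^{1/4}}{m}.
\]
\item If $\a=1$, $\b\in[0,1)$ and $I=\iv{1,N-k+1}$, then
\[
\TV{\mu_{N,I}-\P^{\mathsf{revmea}}_{N,I}}\le C\,\frac{\min(\ell,k)^{1/4}}{k}.
\]
\end{enumerate}
\end{theorem}

In particular, the three distances are $O(\min(m,k)^{-3/4})$, $O(m^{-3/4})$ and $O(k^{-3/4})$. The corresponding bounds in \cite[Theorem 1.5]{SY3} have exponent $1/2$. Our second result shows that Theorem~\ref{thm:upper} is optimal, with no exceptional boundary parameters.

\begin{theorem}\label{thm:lower}
In each of the three cases of Theorem~\ref{thm:upper}, there are $c>0$ and $\ell_0\in\mathbb N$, depending only on $q,\a,\b,\c,\d$, such that the reverse inequality holds with $c$ in place of $C$, for all $N$ and all such intervals $I$ with $\ell\ge\ell_0$.
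\end{theorem}

Some condition on $\ell$ is needed. If $\a=\b$, $\c=\d$ and $I$ is the middle site of a segment of odd length, the distance vanishes by duality. The two theorems determine the order of the distance. We do not identify an asymptotic constant.

\subsection{Related work}

The closest work is \cite{SY3}, which introduced these approximations and posed the question. Its companion papers \cite{SY1,SY2} concern the shock region. Earlier approximations by product measures in the bulk and by half-line measures near a boundary are due to Nestoridi and Schmid \cite{NS} and Yang \cite{Ya}.

We use the matrix product ansatz of Derrida, Evans, Hakim and Pasquier \cite{DEHP}, in the $q$-oscillator form which Sasamoto \cite{Sa} and Blythe, Evans, Colaiori and Essler \cite{BECE} diagonalized by $q$-Hermite polynomials; see \cite{USW} for general boundary rates. Connection formulas between $q$-Hermite and Chebyshev polynomials are classical; see \cite{Ci}. Wood, Blythe and Evans \cite{WBE} expressed the sum of the squared TASEP weights through the quarter plane walk that appears in Section~\ref{sec:green}.

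The probability that a walk stays on one side of another, frozen, walk was studied by Mallein and Mi{\l}o\'s \cite{MM}. Its integer moments are the survival probabilities in the capture problem of Bramson and Griffeath \cite{BG}, which Ratzkin and Treibergs \cite{RT} analyzed through eigenvalues of spherical domains. For the asymptotics of such probabilities we rely on Denisov and Wachtel \cite{DW15,DW19}. The dyadic third moment argument in Section~\ref{sec:third} is modeled on that of Kahane and Peyri\`ere \cite{KP} for multiplicative cascades.

\subsection{Overview of the proof ideas}

The stationary weight of a configuration is a weighted sum over nonnegative paths. The weights for $q>0$ and $q=0$ differ only when the path is near height zero. The path returns there inside $I$ with probability of order $r^{-1/2}$, which is the rate in \cite{SY3}. However, the path is not observed, and summing over it produces cancellations.

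To capture them, we intertwine the averaged transfer matrices of the ASEP and the TASEP. The error left at site $i$ is then $(2\tau_i-1)K$, for a fixed matrix $K$ concentrated near height zero. For $\ell\le r$, each site contributes a term of size $r^{-3/2}\ell^{1/4}$ in $L^2$ to the density with respect to the uniform measure. If these $\ell$ terms were orthogonal, their sum would have size $r^{-3/2}\ell^{3/4}$. They are not orthogonal, since each depends on the sites on both of its sides. An energy estimate shows that the cross terms do not increase the order. For $\ell>r$ we sum over dyadic scales.

For the lower bound, we use a linear relation between five words of length four which is satisfied by the TASEP matrices. For $q>0$, the same combination of words is a nonzero matrix with nonnegative entries. Summing the corresponding local statistic along the interval, with suitable weights, gives a test function. To obtain a bound in total variation we need the third moment of this function. This reduces to showing that a cone in $\mathbb R^3$ has survival exponent larger than $7/8$, which follows from the Faber--Krahn inequality.

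\subsection{Outline of the paper}

Section~\ref{sec:prelim} sets up the intertwining and estimates the effect of the reservoirs. Section~\ref{sec:second} proves the second moment estimate. Theorems~\ref{thm:upper} and~\ref{thm:lower} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.

By duality, Statement (3) of either theorem follows from Statement (2). We therefore assume from now on that $\a<1$ and $\b\le1$, and we set
\[
\omega=3/2\quad\text{if }\b<1,\qquad\qquad\omega=1/2\quad\text{if }\b=1 .
\]
Constants $C,c\in(0,\infty)$ depend only on $q,\a,\b,\c,\d$ and may change from line to line. The same applies to the constants in $\asymp$. We abbreviate $\bar x=x+1$.

\section{Preliminaries on the stationary measures of the open ASEP}\label{sec:prelim}

In this section we allow $q=0$. Under $\P$, the variables $\tau_i$ are independent fair bits, and $\sigma_i=2\tau_i-1$. We write $\|\cdot\|_p$ for the norm of $L^p(\P)$, and all densities are taken with respect to $\P$. Vectors and matrices are indexed by $\mathbb Z_{\ge0}$. Absolute values and inequalities between them are entrywise, and $e_x$ is the $x$th unit vector, as a row or a column.

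\subsection{Representation of the stationary measure}

We use the $q$-Pochhammer symbols $(u;q)_n=\prod_{j<n}(1-uq^j)$, and the $q$-binomial coefficients $\qb xj$, which vanish for $j\notin\iv{0,x}$ and are at most $1/(q;q)_\infty$. Let $\mathbf d$ and $\mathbf e_q$ have the nonzero entries $\mathbf d(x,x+1)=1$ and $\mathbf e_q(x,x-1)=1-q^x$. Set
\[
\mathbf D=1+\mathbf d,\quad \mathbf E_q=1+\mathbf e_q,\quad X^q_1=\tfrac12\mathbf D,\quad X^q_0=\tfrac12\mathbf E_q,\quad P_q=\tfrac14(\mathbf D+\mathbf E_q),\quad B_q=\tfrac14(\mathbf D-\mathbf E_q).
\]
Thus $X^q_{\tau_i}=P_q+\sigma_iB_q$. For an interval $J$, let $X_J^q=\prod_{i\in J}X^q_{\tau_i}$, ordered from left to right. We drop the index $q$ when $q=0$. For $\epsilon\in\{0,1\}$, the row and column sums of $X_\epsilon$ are at most one, and
\begin{equation}\label{eq:sym}
0\le X^q_\epsilon\le X_\epsilon,\qquad (X^q_\epsilon)^{T}=\Lambda^{-1}X^q_{1-\epsilon}\Lambda,\qquad\text{where }\Lambda=\operatorname{diag}((q;q)_x).
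\end{equation}

The polynomials $h_x(u,v)=\sum_j\qb xj u^{x-j}v^j$ satisfy $h_{x+1}=(u+v)h_x-uv(1-q^x)h_{x-1}$. Define a row vector $W$ and a column vector $V$ by
\[
W(x)=h_x(\a,\c)/(q;q)_x,\qquad V(x)=h_x(\b,\d).
\]
Then $W$ decays exponentially and $V$ is bounded. The recurrence says that $W(\mathbf e_q+\a\c\,\mathbf d)=(\a+\c)W$ and $(\mathbf d+\b\d\,\mathbf e_q)V=(\b+\d)V$. Together with \eqref{eq:abcd} and $\mathbf d\mathbf e_q-q\mathbf e_q\mathbf d=1-q$, this gives
\[
\mathbf D\mathbf E_q-q\mathbf E_q\mathbf D=(1-q)(\mathbf D+\mathbf E_q),\qquad W(\alpha\mathbf E_q-\gamma\mathbf D)=(1-q)W,\qquad(\beta\mathbf D-\delta\mathbf E_q)V=(1-q)V .
\]
By the matrix product ansatz (\cite{DEHP}; see \cite[Lemma 2.5]{SY3}), $\mu_{N,I}$ has density
\begin{equation}\label{eq:mpa}
WP_q^{m-1}X_I^qP_q^{k-1}V/Z_N,\qquad Z_N=WP_q^NV,
\end{equation}
where $Z_N>0$ by \eqref{eq:spectral} below. Let $\P_N^*=\P_N^{\mathsf{exc}}$ and $V_*=e_0$ if $\b<1$. Let $\P_N^*=\P_N^{\mathsf{mea}}$ and $V_*=\mathbf 1=(1,1,\dots)^T$ if $\b=1$. Summing over paths shows that $\P^*_{N,I}$ has density
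\begin{equation}\label{eq:ref}
e_0P^{m-1}X_IP^{k-1}V_*/Z_N^*,\qquad Z_N^*=e_0P^NV_* .
\end{equation}

The continuous $q$-Hermite polynomials $\phi_x(\theta)=h_x(e^{\ii\theta},e^{-\ii\theta})$ form a column vector with $P_q\phi=\varrho\,\phi$, where $\varrho(\theta)=\cos^2(\theta/2)$. For $q=0$ they equal $\chi_x(\theta)=\sin(\bar x\theta)/\sin\theta$. We need their orthogonality and the $q$-Mehler formula \cite[Section 13.1]{Is}. For $u,v\in(-1,1)$, these read
\begin{gather*}
\int_0^\pi\phi_x\phi_y\,w\,d\theta=(q;q)_x\mathbf 1_{\{x=y\}},\qquad w(\theta)=\frac2\pi(q;q)_\infty\,|(qe^{2\ii\theta};q)_\infty|^2\sin^2\theta,\\
\sum_{x\ge0}\frac{h_x(u,v)\phi_x(\theta)}{(q;q)_x}=f_{u,v}(\theta):=\frac{(uv;q)_\infty}{|(ue^{\ii\theta};q)_\infty(ve^{\ii\theta};q)_\infty|^2}.
\end{gather*}
Hence $h_x(u,v)=\int_0^\pi\phi_xf_{u,v}w\,d\theta$. This extends to $u=1$ by dominated convergence, as $|1-ue^{\ii\theta}|\ge|\sin\theta|$. Using \eqref{eq:sym}, we obtain
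\begin{equation}\label{eq:spectral}
(WP_q^t)(x)=\frac1{(q;q)_x}\int_0^\pi\varrho^t\phi_xf_{\a,\c}w\,d\theta,\qquad Z_N=\int_0^\pi\varrho^Nf_{\a,\c}f_{\b,\d}w\,d\theta\asymp N^{-\omega}.
\end{equation}
The last estimate holds because $f_{\a,\c}\asymp1$, and because $f_{\b,\d}w$ is bounded, nonnegative, and of order $\theta^{2\omega-1}$ near $0$.

\subsection{An intertwining with the open TASEP}

Define a lower triangular matrix $U$ by
\[
U(x,x-2j)=u_{x,j}:=\qb xj-\qb x{j-1}\qquad\text{for }0\le j\le x/2,
\]
all other entries being zero. Its entries are bounded and nonnegative, and $U(x,x)=1$.

\begin{lemma}\label{lem:inter}
We have $\phi=U\chi$ and $P_qU=UP$. Moreover,
\[
X^q_{\tau_i}U-UX_{\tau_i}=\sigma_iK,\qquad\text{where}\qquad|K(x,y)|\le Cq^{x/2}\mathbf 1_{\{y\le x+1\}} .
\]
\end{lemma}

\begin{proof}
The first identity follows by comparing Fourier coefficients, since $\chi_y=\sum_{j=0}^ye^{\ii(y-2j)\theta}$. It gives $P_qU\chi=\varrho U\chi=UP\chi$, and the $\chi_y$ are linearly independent. The third identity then holds with $K=B_qU-UB=\frac12(\mathbf dU-U\mathbf d)$. The entry $K(x,y)$ vanishes unless $y=x+1-2j$ with $0\le j\le(x+1)/2$. Note that $u_{x,j}=0$ when $j=(x+1)/2$. By the $q$-Pascal rule,
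\[
2K(x,y)=u_{x+1,j}-u_{x,j}=q^{x+1-j}\qb x{j-1}-q^{x+2-j}\qb x{j-2},
\]
and $x+1-j>x/2$.
\end{proof}

Set $W^0=WU$ and $V^0(y)=\int_0^\pi\chi_yf_{\b,\d}w\,d\theta$, so that $UV^0=V$. Let $\nu_{N,I}$ be the signed measure with density
\[
W^0P^{m-1}X_IP^{k-1}V^0/Z_N .
\]
By Lemma~\ref{lem:inter}, it has total mass one. Comparing with \eqref{eq:mpa}, we see that $\mu_{N,I}-\nu_{N,I}$ has density
\begin{equation}\label{eq:diff}
WP_q^{m-1}\,\cD_I\,P^{k-1}V^0/Z_N,\qquad\text{where}\qquad\cD_J:=X^q_JU-UX_J .
\end{equation}
We write $\cD_n=\cD_{\iv{1,n}}$.

To estimate the boundary vectors, we use the sine transform $\widehat\psi(y)=\frac2\pi\int_0^\pi\sin(\bar y\theta)\psi(\theta)\,d\theta$. It satisfies
\begin{equation}\label{eq:sine}
P\widehat\psi=\widehat{\varrho\psi},\qquad|\widehat\psi(y)|\le\bar y\int_0^\pi\theta|\psi|\,d\theta,\qquad|(B\widehat\psi)(y)|\le\int_0^\pi\theta|\psi|\,d\theta .
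\end{equation}
We have $V_*=\widehat{\psi_*}$, where $\psi_*=\sin\theta$ if $\b<1$ and $\psi_*=\frac12\cot(\theta/2)$ if $\b=1$. Thus $Z_N^*\asymp N^{-\omega}$. Applying \eqref{eq:sine} to $\sin(\bar x\theta)$ and $\frac12\cot(\theta/2)$ gives
\begin{equation}\label{eq:heat}
P^t(x,y)\le C\bar x\bar y\,\bar t^{\,-3/2},\qquad(P^t\mathbf 1)(y)\le C\bar y\,\bar t^{\,-1/2}.
\end{equation}
Write $f=f_{\a,\c}$. Since $W^0\chi=W\phi=f$, and by the explicit form of $f_{\b,\d}w$,
\begin{equation}\label{eq:W0V0}
W^0=\widehat{f\sin},\qquad V^0=\widehat{g\psi_*},
\end{equation}
where both $f$ and $g$ are positive, even, $2\pi$-periodic and real analytic. The function $(g-g(0))\psi_*$ is odd, periodic and real analytic in both cases. Hence $W^0$ and $V^0-g(0)V_*$ decay exponentially.

Finally, define a column vector $H(y)=\bar y$ and a row vector $H^*(x)=\phi_x(0)/(q;q)_x$. Then $PH=H$, $(UH)(x)=\phi_x(0)$ and $0<H^*(x)\le C\bar x$.

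\begin{lemma}\label{lem:vectors}
For $t,x,y\ge0$,
\begin{equation}\label{eq:absbounds}
(|W|P_q^t)(x)\le C\bar x\,\bar t^{\,-3/2},\qquad(P^t|V^0|)(y)\le C\min(1,\bar y\,\bar t^{\,-\omega}).
\end{equation}
Moreover, there are $\lambda_t\asymp\bar t^{\,-3/2}$ and $\kappa_t\asymp\bar t^{\,-\omega}$ such that
\begin{equation}\label{eq:expand}
|(WP_q^t)(x)-\lambda_tH^*(x)|\le C\lambda_t\bar x^3/\bar t,\qquad|(P^tV^0)(y)-\kappa_tH(y)|\le C\kappa_t\bar y^3/\bar t .
\end{equation}
\end{lemma}

\begin{proof}
The bounds \eqref{eq:absbounds} follow from $P_q\le P$, \eqref{eq:heat}, and the exponential decay of $W$ and $V^0-g(0)V_*$. For \eqref{eq:expand}, take $\lambda_t=\int_0^\pi\varrho^tf_{\a,\c}w\,d\theta$ and $\kappa_t=\int_0^\pi\varrho^tf_{\b,\d}w\,d\theta$. Since $\phi_x$ is an even trigonometric polynomial of degree $x$ with nonnegative coefficients, $|\phi_x(\theta)-\phi_x(0)|\le x^2\theta^2\phi_x(0)\le C\bar x^3\theta^2$. The same holds for $\chi_y$. Now use \eqref{eq:spectral} and the definition of $V^0$.
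\end{proof}

\subsection{The effect of the reservoirs}

The next bound is of smaller order than those in Theorem~\ref{thm:upper}. For long intervals it is a variant of \cite[Theorem 1.3]{SY3}.

\begin{proposition}\label{prop:reservoir}
If $\b<1$ and $r=\min(m,k)$, then $\TV{\nu_{N,I}-\P^*_{N,I}}\le C\min(\ell,r)^{1/2}r^{-3/2}$. If $\b=1$ and $k=1$, then $\TV{\nu_{N,I}-\P^*_{N,I}}\le C/m$.
\end{proposition}

\begin{proof}
When $\b=1$ we put $r=m$. Let $\delta_t=(W^0-f(0)e_0)P^t$, $\delta'_t=P^t(V^0-g(0)V_*)$ and $\varkappa=f(0)g(0)$.

\step1 We first estimate $\delta_t$. It is the sine transform of $\varrho^t\psi$, where $\psi$ is smooth, odd, periodic and $O(|\theta|^3)$. On $[-\pi,\pi]$ we have $|(\varrho^t)^{(j)}|\le C\bar t^{\,j/2}e^{-ct\theta^2}$ for $j\le3$, so $\int_0^\pi|(\varrho^t\psi)'''|\,d\theta\le C\bar t^{\,-1/2}$. By \eqref{eq:sine} and three integrations by parts,
\begin{equation}\label{eq:delta}
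|\delta_t(x)|\le C\min(\bar x\,\bar t^{\,-5/2},\bar x^{-3}\bar t^{\,-1/2}),\qquad\sum_x|\delta_t(x)|\le C\bar t^{\,-3/2},\qquad\sum_x\bar x|\delta_t(x)|\le C\bar t^{\,-1}.
\end{equation}
If $\b<1$, the same bounds hold for $\delta'_t$.

\step2 We prove the bound $C/r$. We have
\begin{equation}\label{eq:twoterms}
W^0P^{m-1}X_IP^{k-1}V^0-\varkappa\, e_0P^{m-1}X_IP^{k-1}V_*=\delta_{m-1}X_IP^{k-1}V^0+f(0)\,e_0P^{m-1}X_I\delta'_{k-1}.
\end{equation}
The $L^1$ norm of the first term on the right is at most $|\delta_{m-1}|P^{N-m+1}|V^0|$. We claim that this is at most $CN^{-\omega}/m$. If $m\le N/2$, use \eqref{eq:absbounds} and the last bound in \eqref{eq:delta}. If $m>N/2$ and $\b<1$, use $|\delta_{m-1}(x)|\le C\bar xm^{-5/2}$, the identity $H^TP=H^T$ and the decay of $V^0$. If $m>N/2$ and $\b=1$, use the second bound in \eqref{eq:delta} and the boundedness of $V^0$.

If $\b<1$, the same argument bounds the second term by $CN^{-3/2}/k$. If $\b=k=1$, its $L^1$ norm is at most $Ce_0P^N|\delta'_0|\le CN^{-3/2}$. Thus \eqref{eq:twoterms} has $L^1$ norm at most $CN^{-\omega}/r$. Taking its expectation gives
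\begin{equation}\label{eq:Zdiff}
|Z_N-\varkappa Z_N^*|\le CN^{-\omega}/r .
\end{equation}
These two estimates and \eqref{eq:ref} give the bound $C/r$.

\step3 It remains to treat $\b<1$ and $\ell\le r$. Transposition exchanges the roles of the two ends, so we may assume $m\le k$. Then $N\le3k$. For a row vector $L$ and a column vector $R$, set
\[
\Psi(L,R)=L(X_I-P^\ell)R=\sum_{i\in I}\sigma_i\,LX_{\iv{m,i-1}}BP^{N-k+1-i}R .
\]
The summands are martingale differences and the matrices $X_{\tau_i}$ are substochastic. Hence
\[
\|\Psi(L,R)\|_2\le\sqrt\ell\,\Big(\sum_x|L(x)|\Big)\sup_{j,y}|(BP^jR)(y)| .
\]
The sum over $x$ is $O(m^{-1/2})$ for $L=e_0P^{m-1}$ and $O(m^{-3/2})$ for $L=\delta_{m-1}$. By \eqref{eq:sine}, the supremum is $O(k^{-3/2})$ for $R=P^{k-1}V^0$ or $R=P^{k-1}V_*$, and $O(k^{-5/2})$ for $R=\delta'_{k-1}$. The two densities are $1+\Psi/Z_N$ and $1+\Psi_*/Z_N^*$, where $\Psi=\Psi(W^0P^{m-1},P^{k-1}V^0)$ and $\Psi_*=\Psi(e_0P^{m-1},P^{k-1}V_*)$. Splitting as in \eqref{eq:twoterms}, we get
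\[
\|\Psi-\varkappa\Psi_*\|_2\le C\sqrt\ell\,m^{-3/2}k^{-3/2},\qquad\|\Psi_*\|_2\le C\sqrt\ell\,m^{-1/2}k^{-3/2}.
\]
Together with \eqref{eq:Zdiff} and $N\asymp k$, this proves the claim.
\end{proof}

\begin{remark}
For $q=0$ we have $U=1$ and $\nu_{N,I}=\mu_{N,I}$. Hence, once $\min(\ell,r)$ is large enough, the lower bound in Theorem~\ref{thm:lower} for the maximal current phase still holds if $\P_N^{\mathsf{exc}}$ is replaced by the stationary measure of any fixed open TASEP in that phase.
\end{remark}

\section{A second moment estimate for the intertwining error}\label{sec:second}

From now on $q\in(0,1)$. This section proves the following estimate, which is the main input for both theorems.

\begin{proposition}\label{prop:key}
For $i,j\in\{1,3\}$ and $n\ge1$,
\begin{equation}\label{eq:key}
\sum_{x,y\ge0}\bar x^{\,i}\bar y^{\,j}\,\|\cD_n(x,y)\|_2\le Cn^{(i+j)/2-1/4}.
\end{equation}
Moreover,
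\begin{equation}\label{eq:row}
\lim_{x\to\infty}\ \sup_{n\ge1}\ n^{-1/8}\|e_x\cD_nH\|_2=0 .
\end{equation}
\end{proposition}

\subsection{A Green function for two paths}\label{sec:green}

For a matrix $Q$, let $TQ=\E[X_{\tau_1}QX_{\tau_1}^T]$. The operator $T$ preserves positive semidefiniteness. We view $Q$ as a function of $(s,t)=(\bar x,\bar y)\in\mathbb N^2$, extended by zero to the two axes. Then $T$ is the transition operator of a walk killed on the axes. This walk stays put with probability $1/4$, and takes each of the steps $\pm(1,0),\pm(0,1),\pm(1,1)$ with probability $1/8$. For $\rho\ge1$, define
\[
\Pi_\rho=\operatorname{diag}(\mathbf 1_{\{\rho\le\bar y<2\rho\}}),\qquad Q_\rho=\sum_{n\ge0}T^n\Pi_\rho .
\]

\begin{lemma}\label{lem:green}
The matrix $Q_\rho$ has finite entries, is positive semidefinite, and satisfies $Q_\rho=TQ_\rho+\Pi_\rho$. Moreover,
\[
0\le Q_\rho(x,y)\le C\rho^{-1/2}\min(\bar x,\bar y)\max(\bar x,\bar y)^{1/2},\qquad|(BQ_\rho)(x,y)|\le C\rho^{-1/2}\bar x^{-1/2}\bar y^{2}.
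\]
\end{lemma}

\begin{proof}
We work in the coordinates $(s,t)$.

\step1 We construct a function $\mathfrak h\ge T\mathfrak h$ with $\mathfrak h\asymp\min(s,t)\max(s,t)^{1/2}$ on $\mathbb N^2$. Such corrections of the continuum harmonic function are standard for walks in cones; compare \cite{Va}. The map $z=s+te^{2\pi\ii/3}$ sends the six steps to the sixth roots of unity, and the quadrant to a wedge of angle $2\pi/3$. The harmonic function $u=\operatorname{Im}z^{3/2}$ vanishes on the axes, and $u\asymp\min(s,t)\max(s,t)^{1/2}$. By Taylor's formula, $|Tu-u|\le C(s+t)^{-3/2}$. By strict concavity, $v=(s+t)^{1/2}$ satisfies $Tv\le v-c(s+t)^{-3/2}$. So $\mathfrak h=u+C'v$ has the required properties if $C'$ is large.

\step2 We prove the first bound. A direct computation gives $(1-T)\min(s,t)=\frac14\mathbf 1_{\{s=t\}}$. Hence $Q_\rho\le4\min(s,t)$. In particular $Q_\rho$ is finite, and the stated algebraic properties follow. On $\{\max(s,t)\ge\rho\}$ we get $Q_\rho\le C\rho^{-1/2}\mathfrak h$. On the finite set $\{\max(s,t)<\rho\}$ we have $Q_\rho=TQ_\rho$, and the maximum principle extends the inequality to this set.

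\step3 We prove the second bound. Note that $4BQ_\rho=Q_\rho(s+1,t)-Q_\rho(s-1,t)$. If $s\le100t$, the claim follows from Step 2, so assume $s>100t$. The reflection $(s',t')\mapsto(s'-t',-t')$ preserves the set of steps and fixes the axis $t'=0$. Extend $Q_\rho$ to an odd function under this reflection. The box $\{|s'-s|\le s/4,\ |t'|\le s/4\}$ meets neither the diagonal nor its mirror image. On this box, the extension is therefore harmonic for the unkilled walk, and it is bounded by $C\rho^{-1/2}s^{3/2}$.

We use the difference estimate for symmetric irreducible walks of finite range \cite[Theorem 6.3.8]{LL}: if a function is harmonic in a ball of radius $R$, its first differences in the ball of radius $R/2$ are at most $C/R$ times its supremum. Applying this twice, we see that all second differences are at most $C\rho^{-1/2}s^{-1/2}$ in the concentric box of half the size. Since $Q_\rho(s+1,0)-Q_\rho(s-1,0)=0$, summing $t$ mixed differences gives
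\[
|Q_\rho(s+1,t)-Q_\rho(s-1,t)|\le C\rho^{-1/2}s^{-1/2}t. \qedhere
\]
\end{proof}

\subsection{An energy estimate}

For a row vector $\varsigma$, write $|\varsigma|_*=\sum_y\bar y^8|\varsigma(y)|$.

\begin{lemma}\label{lem:energy}
For $i\ge1$, let $\varsigma_i$ be a finitely supported row vector which is a function of $\tau_1,\dots,\tau_{i-1}$. Assume that $S=\sum_i\E|\varsigma_i|_*^2$ is finite. Define
\[
\Delta_0=0,\qquad\Delta_i=\Delta_{i-1}X_{\tau_i}+\sigma_i\varsigma_i,\qquad v_i(y)=\E[\Delta_i(y)^2].
\]
Then for all $\rho\ge1$, $n\ge1$, $p\in\{11/4,8\}$ and $j\in\{1,3\}$,
\begin{align}
\sum_{i\ge0}\ \sum_{\rho\le\bar y<2\rho}v_i(y)&\le CS\rho^{-1/2},\label{eq:en1}\\
\sum_y\bar y^{\,p}v_n(y)&\le CSn^{p/2-5/4},\label{eq:en2}\\
\sum_y\bar y^{\,j}\sqrt{v_n(y)}&\le C\sqrt S\,n^{j/2-3/8}.\label{eq:en3}
\end{align}
\end{lemma}

\begin{proof}
We prove the three bounds in turn.

\step1 Fix $n$, and let $\mathcal A=\sup_{\rho\geq1}\rho^{1/2}\sum_{i<n}\sum_{\rho\le\bar y<2\rho}v_i(y)$. This is finite, since each $v_i$ has finite support. Averaging over $\tau_i$ and using $X_{\tau_i}=P+\sigma_iB$, we get
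\[
\E[\Delta_iQ_\rho\Delta_i^T]=\E[\Delta_{i-1}(Q_\rho-\Pi_\rho)\Delta_{i-1}^T]+2\E[\Delta_{i-1}BQ_\rho\varsigma_i^T]+\E[\varsigma_iQ_\rho\varsigma_i^T].
\]
Sum over $i\le n$ and discard $\E[\Delta_nQ_\rho\Delta_n^T]\ge0$. By Lemma~\ref{lem:green},
\[
\mathcal A\le CS+C\sum_{i=1}^n\big\||\varsigma_i|_*\big\|_2\sum_x\bar x^{-1/2}\sqrt{v_{i-1}(x)} .
\]
Since $\sum_x\bar x^{-5/4}<\infty$, the Cauchy--Schwarz inequality bounds the last term by
\[
C\sqrt S\,\Big(\sum_{i<n}\sum_x\bar x^{1/4}v_i(x)\Big)^{1/2}\le C\sqrt S\,\Big(\mathcal A\sum_{\rho\in\{1,2,4,\dots\}}\rho^{-1/4}\Big)^{1/2}\le C\sqrt{S\mathcal A}.
\]
Hence $\mathcal A\le CS$ uniformly in $n$, which is \eqref{eq:en1}. In particular, $\sum_i\sum_yv_i(y)\le CS$.

\step2 The column sums of $X_{\tau_i}$ are at most one. Jensen's inequality therefore gives
\[
v_i(y)\le(v_{i-1}P)(y)+2\E[(\Delta_{i-1}B)(y)\varsigma_i(y)]+\E[\varsigma_i(y)^2].
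\]
Multiply by $\bar y^{\,p}$, and sum over $y$ and $i$. The last two terms contribute at most
\[
\sum_i\Big(\sum_yv_{i-1}(y)\Big)^{1/2}\big\||\varsigma_i|_*\big\|_2+S\le CS .
\]
Moreover, $P$ maps the function $\bar y^{\,p}$ to a function bounded by $\bar y^{\,p}+C\bar y^{\,p-2}$. Thus $\mathsf m_t=\sum_y\bar y^{\,p}v_t(y)$ satisfies, for $t\le n$,
\[
\mathsf m_t\le CS+C\sum_{i<t}\sum_y\bar y^{\,p-2}v_i(y)\le CSn^{p/2-5/4}+\frac Cn\sum_{i<t}\mathsf m_i .
\]
In the second inequality, we used \eqref{eq:en1} and $p>5/2$ for $\bar y\le\sqrt n$, and $\bar y^{\,p-2}\le\bar y^{\,p}/n$ for $\bar y>\sqrt n$. Gronwall's inequality yields \eqref{eq:en2}.

\step3 Split the sum in \eqref{eq:en3} at $\bar y=\sqrt n$. Apply the Cauchy--Schwarz inequality and \eqref{eq:en2}, with $p=11/4$ on the first part and $p=8$ on the second. The sum is then at most
\[
C\sqrt S\,n^{1/16}\Big(\sum_{\bar y\le\sqrt n}\bar y^{\,2j-11/4}\Big)^{1/2}+C\sqrt S\,n^{11/8}\Big(\sum_{\bar y>\sqrt n}\bar y^{\,2j-8}\Big)^{1/2}\le C\sqrt S\,n^{j/2-3/8}.\qedhere
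\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

By Lemma~\ref{lem:inter},
\[
\cD_t=\cD_{t-1}X_{\tau_t}+\sigma_tX^q_{\iv{1,t-1}}K,\qquad\cD_0=0.
\]
Fix $x$ and $n$. Apply Lemma~\ref{lem:energy} with $\varsigma_t=e_xX^q_{\iv{1,t-1}}K$ for $t\le n$ and $\varsigma_t=0$ for $t>n$. Writing $S_n(x)=\sum_{t\le n}\E|\varsigma_t|_*^2$, we get
\begin{equation}\label{eq:rowbound}
\sum_y\bar y^{\,j}\|\cD_n(x,y)\|_2\le C\sqrt{S_n(x)}\,n^{j/2-3/8}.
\end{equation}
The bound on $K$ and \eqref{eq:sym} give $|\varsigma_t|_*\le C\sum_zq^{z/3}X_{\iv{1,t-1}}(x,z)$. Since $X_1^T=X_0$, the matrix $X_{\iv{1,t}}$ has the same law as its transpose. Hence, by the Cauchy--Schwarz inequality,
\[
S_n(x)\le C\sum_zq^{z/3}\sum_{t=0}^{n-1}\E\big[X_{\iv{1,t}}(z,x)^2\big].
\]
Now apply Lemma~\ref{lem:energy} a second time, with $\varsigma_1=e_z$ and $\varsigma_t=0$ for $t>1$. In this application, $S=\bar z^{16}$ and $v_{t+1}(x)=\E[X_{\iv{1,t}}(z,x)^2]$. Summing \eqref{eq:en1} and \eqref{eq:en2} against $q^{z/3}$ yields
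\begin{equation}\label{eq:Sn}
\sum_{\rho\le\bar x<2\rho}\ \sup_nS_n(x)\le C\rho^{-1/2},\qquad\sum_x\bar x^8S_n(x)\le Cn^{15/4},
\end{equation}
where we used that $S_n(x)$ increases with $n$. The first bound and \eqref{eq:rowbound} prove \eqref{eq:row}. For $i\in\{1,3\}$, the Cauchy--Schwarz inequality and \eqref{eq:Sn} give
\[
\sum_x\bar x^{\,i}\sqrt{S_n(x)}\le C\sum_{\rho\in\{1,2,4,\dots\},\,\rho\le\sqrt n}\rho^{\,i+1/4}+Cn^{15/8}\Big(\sum_{\bar x>\sqrt n}\bar x^{\,2i-8}\Big)^{1/2}\le Cn^{i/2+1/8}.
\]
Combining this with \eqref{eq:rowbound} proves \eqref{eq:key}. \qed

\section{The approximation result: Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

By Proposition~\ref{prop:reservoir}, it suffices to prove the bounds for $\TV{\mu_{N,I}-\nu_{N,I}}$. Partition $I$ into its nonempty intersections with the sets
\[
\{i\le N/2:\ 2^j\le i<2^{j+1}\}\qquad\text{and}\qquad\{i>N/2:\ 2^j\le N+1-i<2^{j+1}\},\qquad j\ge0.
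\]
We call these the left and right pieces. Telescoping over the pieces $J=\iv{u,v}$ gives
\[
\cD_I=\sum_JX^q_{\iv{m,u-1}}\,\cD_J\,X_{\iv{v+1,N-k+1}} .
\]
In each term, the three factors are independent and the outer two are nonnegative. Insert this in \eqref{eq:diff}, and use \eqref{eq:spectral}, \eqref{eq:absbounds}, and \eqref{eq:key} with $i=j=1$. We obtain
\[
\TV{\mu_{N,I}-\nu_{N,I}}\le\frac1{Z_N}\sum_J|W|P_q^{u-1}\,\E|\cD_J|\,P^{N-v}|V^0|\le CN^\omega\sum_J\frac{|J|^{3/4}}{u^{3/2}(N-v+1)^\omega}.
\]
A left piece with index $j$ satisfies $2^{j+1}>m$, and contributes at most $C\min(\ell,2^j)^{3/4}2^{-3j/2}$. So the left pieces together contribute at most $C\min(\ell,m)^{3/4}m^{-3/2}$.

If $\b<1$, the right pieces contribute in the same way at most $C\min(\ell,k)^{3/4}k^{-3/2}$. Since $t\mapsto\min(\ell,t)^{3/4}t^{-3/2}$ is decreasing, Statement (1) follows.

Now let $\b=k=1$. Left pieces exist only if $m\le N/2$. In that case $\ell>m$, and they contribute at most $Cm^{-3/4}$. A right piece with index $j$ satisfies $2^j\le\ell$, and contributes at most $C2^{j/4}/N$. Their sum is at most $C\ell^{1/4}/N\le C\min(\ell,m)^{1/4}/m$, because $N\ge\max(\ell,m)$. This proves Statement (2). \qed

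\section{The converse result: Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Define $F_n=H^*\cD_nH$. By \eqref{eq:key}, this series converges absolutely and $\|F_n\|_2\le Cn^{3/4}$. The main work of this section is the matching bound in $L^1$.

\begin{proposition}\label{prop:L1}
If $n$ is a power of two, then $\|F_{12n}\|_1\ge cn^{3/4}$.
\end{proposition}

\subsection{Survival below a frozen walk}

Group the sites into blocks $\iv{4u-3,4u}$, $u\ge1$. Let $\mathsf n_u$ be the number of particles in block $u$, and let $\cG$ be the $\sigma$-algebra generated by all $\mathsf n_u$. Enlarge the probability space by independent $\operatorname{Bin}(4,\frac12)$ variables $\eta_u$, and put $Y_{i,j}=\sum_{u=i+1}^j(\mathsf n_u-\eta_u)$. For $t,x\in\mathbb Z_{\ge0}$, define
\[
\mathsf r_t(x)=\P\big(x+Y_{0,j}\ge0\text{ for all }j\le t\,\big|\,\cG\big),\qquad\mathsf y_t=\E\big[Y_{0,t}\mathbf 1_{\{Y_{0,j}\ge0\text{ for all }j\le t\}}\,\big|\,\cG\big].
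\]

We use the following result of Denisov and Wachtel \cite[Theorems 1 and 2]{DW15}, in the form given for all convex cones in \cite[Theorem 1 and Corollary 2]{DW19}. Consider a walk in $\mathbb R^d$, $d\geq2$, with bounded, centered steps and identity covariance, and an open convex cone $\mathcal K$. Let $\lambda$ be the first Dirichlet eigenvalue of $\mathcal K\cap\mathbb S^{d-1}$, and define $\mathfrak p>0$ by $\mathfrak p(\mathfrak p+d-2)=\lambda$. Start the walk at a point of $\mathcal K$, and suppose that some possible step lies in $\mathcal K$. Then the probability to stay in $\mathcal K$ for $t$ steps is asymptotic to a positive multiple of $t^{-\mathfrak p/2}$. Conditionally on this event, the position divided by $\sqrt t$ converges to a law with positive density on $\mathcal K$.

\begin{lemma}\label{lem:survival}
There is $\mathfrak p\in(7/4,2]$ such that, for all $t\ge1$ and $x\ge0$,
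\[
\E[\mathsf r_t(0)^2]\le Ct^{-3/4},\qquad\E[\mathsf y_t^2]\le Ct^{1/4},\qquad\E[\mathsf r_t(0)\mathsf y_t]\ge ct^{-1/4},\qquad\E[\mathsf r_t(x)^3]\le C(\bar x/\sqrt t)^{\mathfrak p}.
\]
\end{lemma}

\begin{proof}
For $d\in\{2,3\}$, let $(Y^1_t,\dots,Y^d_t)$ consist of $d$ copies of $Y_{0,t}$ which are conditionally independent given $\cG$. Let $\mathsf T_d$ be the first time at which one of them is negative. The steps have variance $2$ and correlation $1/2$. After normalizing the covariance, the orthant becomes a cone whose dihedral angles all equal $2\pi/3$. Let $\mathfrak p_d$ be its exponent. The result above, with starting point $(1,\dots,1)$ in the open orthant, gives
\begin{equation}\label{eq:DW}
\P(\mathsf T_d>t)\asymp t^{-\mathfrak p_d/2},\qquad\P\big(\mathsf T_d>t,\ \min\nolimits_jY^j_t\ge\sqrt t\,\big)\ge ct^{-\mathfrak p_d/2}.
\end{equation}
These bounds hold for all $t\ge1$, since the probabilities are positive.

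\step1 For $d=2$ we have $\mathfrak p_2=3/2$. Since $\E[\mathsf r_t(0)^2]=\P(\mathsf T_2>t)$ and $\E[\mathsf r_t(0)\mathsf y_t]=\E[Y^1_t;\mathsf T_2>t]$, the first and third bounds follow from \eqref{eq:DW}. By symmetry and optional stopping,
\[
\E[\mathsf y_t^2]=\E[Y^1_tY^2_t;\mathsf T_2>t]\le\E[(Y^1_{t\wedge\mathsf T_2})^2]=2\E[t\wedge\mathsf T_2]\le Ct^{1/4}.
\]

\step2 We show that $\mathfrak p_3>7/4$. This is contained in the sharper estimates of \cite{RT}, but there is a short proof. The cone cuts out a spherical triangle with three angles $2\pi/3$, which has area $\pi$. By the Faber--Krahn inequality on the sphere \cite[Chapter IV]{Ch}, its first eigenvalue is at least that of the cap of the same area. This cap has angular radius $\pi/3$.

Let $\vartheta$ be the polar angle and $z=\sin^2(\vartheta/2)$, so that $z\le1/4$ on the cap. The Legendre function $\mathcal P={}_2F_1(-\frac74,\frac{11}4;1;z)$ satisfies $-\Delta_{\mathbb S^2}\mathcal P=\frac74\cdot\frac{11}4\,\mathcal P$. All its Taylor coefficients of order at least two are positive. Thus, on the closed cap,
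\[
\mathcal P\ge1-\frac{77}{16}z+\frac{3465}{1024}z^2\ge\frac{137}{16384}>0 .
\]
Pairing $\mathcal P$ with the first Dirichlet eigenfunction in Green's identity shows that the eigenvalue of the cap exceeds $\frac74\cdot\frac{11}4$. Hence $\mathfrak p_3>7/4$.

\step3 Survival is monotone in each coordinate of the starting point. By the Markov property at time $\bar x^2$,
\[
\P(\mathsf T_3>\bar x^2+t)\ge\P\big(\mathsf T_3>\bar x^2,\ \min\nolimits_jY^j_{\bar x^2}\ge\bar x\big)\,\E[\mathsf r_t(x)^3].
\]
So \eqref{eq:DW} gives the fourth bound with exponent $\mathfrak p_3$. As $\mathsf r_t(x)\le1$, it also holds with $\mathfrak p=\min(\mathfrak p_3,2)$.
\end{proof}

\subsection{A four-site identity and the test function}

Let $\mathbf N=\operatorname{diag}(q^x)$. Then $[\mathbf D,\mathbf E_q]=(1-q)\mathbf N$. Define
\[
M_q=\mathbf D[\mathbf D,\mathbf E_q]\mathbf E_q-[\mathbf D,\mathbf E_q]^2=(1-q)\big(\mathbf D\mathbf N\mathbf E_q-(1-q)\mathbf N^2\big).
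\]
For $q=0$, the matrix $\mathbf N$ is the projection onto $e_0$, so $\mathbf D\mathbf N\mathbf E=\mathbf N=\mathbf N^2$. For $q>0$, we have $\mathbf D\mathbf N\mathbf E_q\ge\mathbf N\ge\mathbf N^2$. Therefore
\begin{equation}\label{eq:M}
M_0=0,\qquad M_q\ge q(1-q)\mathbf N .
\end{equation}
Define $\xi:\{0,1\}^4\to\mathbb R$ by
\[
\xi(1100)=\xi(1001)=\xi(0110)=1,\qquad\xi(1010)=-2,\qquad\xi(0101)=-1,
\]
and $\xi=0$ on all other words. Let $\xi_i$ be the value of $\xi$ on block $i$. Expanding the commutators shows that
\begin{equation}\label{eq:xiM}
\E\big[\xi_iX^q_{\iv{4i-3,4i}}\big]=2^{-8}M_q ,
\end{equation}
also for $q=0$. The five words each contain two particles, and the values of $\xi$ sum to zero. Hence, given $\cG$, the variables $\xi_i$ are independent, bounded and centered.

Fix a power of two $n$, and consider the blocks $1,\dots,3n$. For $i\in\iv{n+1,2n}$, set
\[
\mathsf L_i=\P\big(Y_{j,i-1}\le0\text{ for all }j\in\iv{0,i-1}\,\big|\,\cG\big),\qquad\mathsf R_i=\P\big(Y_{i,j}\ge0\text{ for all }j\in\iv{i,3n}\,\big|\,\cG\big).
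\]
These depend only on the blocks strictly to the left and strictly to the right of block $i$, respectively. Our test function is
\[
G=\sum_{i=n+1}^{2n}\xi_i\mathsf L_i\mathsf R_i .
\]

\begin{lemma}\label{lem:corr}
We have $\E[GF_{12n}]\ge cn^{1/2}$.
\end{lemma}

\begin{proof}
We first find a fixed height from which the paths for $q>0$ behave like those for $q=0$.

\step1 We claim that there is $A\ge4$ such that, for all $t\ge1$,
\begin{equation}\label{eq:oneside}
\E\big[\mathsf r_t(0)\,e_AX^q_{\iv{1,4t}}UH\big]\ge ct^{-1/4}.
\end{equation}
Given $\tau$, the matrix $X_{\tau_i}$ describes a step $\tau_i-\epsilon_i$, where $\epsilon_i$ is an independent fair bit and the walk is killed at $-1$. Over block $u$, this walk moves by $\mathsf n_u-\eta_u$, where $\eta_u$ is the sum of four of these bits. If it starts at $A\ge4$ and $Y_{0,j}\ge0$ for all $j\le t$, then it survives $4t$ steps. Since $U\ge0$ and $U(A,A)=1$, we get
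\[
e_AUX_{\iv{1,4t}}H\ge e_AX_{\iv{1,4t}}H\ge\mathsf y_t .
\]
By Lemma~\ref{lem:survival}, the left side of \eqref{eq:oneside} is therefore at least
\[
\E[\mathsf r_t(0)\mathsf y_t]-\|\mathsf r_t(0)\|_2\,\|e_A\cD_{4t}H\|_2\ge ct^{-1/4}-Ct^{-3/8}\|e_A\cD_{4t}H\|_2,
\]
with constants independent of $A$. By \eqref{eq:row}, the claim holds for some large $A$, which we now fix.

\step2 By independence, \eqref{eq:xiM} and $M_0=0$, the term $UX_{\iv{1,12n}}$ of $\cD_{12n}$ drops out, and
\[
\E[\xi_i\mathsf L_i\mathsf R_i\cD_{12n}]=2^{-8}\,\E\big[\mathsf L_iX^q_{\iv{1,4i-4}}\big]\,M_q\,\E\big[\mathsf R_iX^q_{\iv{4i+1,12n}}\big]\,U .
\]
All matrices on the right are nonnegative. Multiply by $H^*$ and $H$, and keep only the $(A,A)$ entry of $M_q$, which is positive by \eqref{eq:M}. This gives
\[
\E[\xi_i\mathsf L_i\mathsf R_iF_{12n}]\ge c\,\E\big[\mathsf L_i\,H^*X^q_{\iv{1,4i-4}}e_A\big]\,\E\big[\mathsf R_i\,e_AX^q_{\iv{4i+1,12n}}UH\big].
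\]
The second expectation is the one in \eqref{eq:oneside}, with $t=3n-i$. For the first, transpose using \eqref{eq:sym} and $\Lambda(H^*)^T=UH$, then reverse the sites and exchange particles and holes. It becomes $(q;q)_A^{-1}$ times the expectation in \eqref{eq:oneside}, with $t=i-1$. Both values of $t$ lie in $[n,2n]$. So each of the $n$ terms of $G$ contributes at least $cn^{-1/2}$.
\end{proof}

\subsection{The third moment of the test function}\label{sec:third}

\begin{lemma}\label{lem:third}
We have $\|G\|_3\le Cn^{-1/4}$.
\end{lemma}

\begin{proof}
For $J\subseteq\iv{n+1,2n}$, let $\Sigma_J=\sum_{i\in J}\mathsf L_i^2\mathsf R_i^2$.

\step1 The Marcinkiewicz--Zygmund inequality, applied conditionally on $\cG$, gives $\E|G|^3\le C\E[\Sigma_{\iv{n+1,2n}}^{3/2}]$. For $x,y\ge0$, we have
\[
(x+y)^{3/2}=(x^2+y^2+2xy)^{3/4}\le x^{3/2}+y^{3/2}+2(xy)^{3/4}.
\]
Repeated bisection therefore yields
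\begin{equation}\label{eq:bisect}
\E|G|^3\le C\sum_{i=n+1}^{2n}\E[\mathsf L_i^3]\,\E[\mathsf R_i^3]+C\sum_J\E\big[(\Sigma_{J'}\Sigma_{J''})^{3/4}\big].
\end{equation}
Here $J$ ranges over the dyadic subintervals of $\iv{n+1,2n}$ with at least two elements, and $J',J''$ are the left and right halves of $J$. By Lemma~\ref{lem:survival}, the first sum is at most $Cn^{1-\mathfrak p}\le Cn^{-3/4}$.

\step2 Fix $J'=\iv{v-2t+1,v-t}$ and $J''=\iv{v-t+1,v}$. We separate the blocks inside $J$ from those outside. Let
\[
\varphi(x)=\P\big(x+Y_{v,j}\ge0\text{ for all }j\in\iv{v,3n}\,\big|\,\cG\big),\qquad\Phi_+=\sum_{j\ge0}2^{-j}\varphi\big(2^j\lceil\sqrt t\,\rceil\big).
\]
Since $\varphi$ is nondecreasing, $\varphi(x)\le2\Phi_+(1+x/\sqrt t)$ for all $x\ge0$. We have $3n-v\ge n$ and $\mathfrak p<3$, so Lemma~\ref{lem:survival} and Minkowski's inequality give
\[
\E[\Phi_+^3]\le C(t/n)^{\mathfrak p/2}.
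\]
For $i\in J$, let $v(i)$ be the last block of the half containing $i$, and put
\[
\widetilde{\mathsf R}_i=\E\Big[\big(1+Y_{i,v(i)}/\sqrt t\,\big)\mathbf 1_{\{Y_{i,j}\ge0\text{ for all }j\in\iv{i,v(i)}\}}\,\Big|\,\cG\Big].
\]
With $s=v(i)-i<t$, this has the law of $\mathsf r_s(0)+\mathsf y_s/\sqrt t$. Hence $\E[\widetilde{\mathsf R}_i^2]\le C\bar s^{\,-3/4}$ by Lemma~\ref{lem:survival}. Define $\Phi_-$ and $\widetilde{\mathsf L}_i$ in the mirror-symmetric way. Finally, let
\[
\Xi'=1+\E\big[|Y_{v-2t,v-t}|\,\big|\,\cG\big]/\sqrt t,\qquad\Xi''=1+\E\big[|Y_{v-t,v}|\,\big|\,\cG\big]/\sqrt t .
\]
Their sixth moments are bounded by a constant.

Apply the Markov property at $v$, and drop the positivity constraint inside $J''$ when $i\in J'$. This gives $\mathsf R_i\le2\Phi_+\widetilde{\mathsf R}_i\Xi''$ for $i\in J'$, and $\mathsf R_i\le2\Phi_+\widetilde{\mathsf R}_i$ for $i\in J''$. The mirror-symmetric bounds hold for $\mathsf L_i$. Let $\widetilde\Sigma'$ and $\widetilde\Sigma''$ be the sums of $\widetilde{\mathsf L}_i^2\widetilde{\mathsf R}_i^2$ over $J'$ and $J''$. Then
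\begin{equation}\label{eq:four}
(\Sigma_{J'}\Sigma_{J''})^{3/4}\le C\,\Phi_-^3\cdot\big((\Xi')^2\widetilde\Sigma'\big)^{3/4}\cdot\big((\Xi'')^2\widetilde\Sigma''\big)^{3/4}\cdot\Phi_+^3 .
\end{equation}

\step3 The four factors in \eqref{eq:four} depend on the blocks to the left of $J$, in $J'$, in $J''$ and to the right of $J$, respectively. They are therefore independent. Since $\widetilde{\mathsf L}_i$ and $\widetilde{\mathsf R}_i$ are independent,
\[
\E[\widetilde\Sigma']\le C\sum_{s=0}^{t-1}(s+1)^{-3/4}(t-s)^{-3/4}\le Ct^{-1/2}.
\]
By H\"older's inequality, the second factor in \eqref{eq:four} has mean at most $\E[(\Xi')^6]^{1/4}\,\E[\widetilde\Sigma']^{3/4}\le Ct^{-3/8}$. The same holds for the third. Thus \eqref{eq:four} has mean at most $C(t/n)^{\mathfrak p}t^{-3/4}$. There are $n/(2t)$ intervals $J$ for each $t$, so the second sum in \eqref{eq:bisect} is at most
\[
Cn^{-3/4}\sum_{t\in\{1,2,4,\dots,n/2\}}(t/n)^{\mathfrak p-7/4}\le Cn^{-3/4}.
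\]
The last inequality uses $\mathfrak p>7/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:L1}]
Write $F=F_{12n}$. By Lemmas~\ref{lem:corr} and~\ref{lem:third} and H\"older's inequality,
\[
cn^{1/2}\le\E[GF]\le\|G\|_3\|F\|_{3/2}\le\|G\|_3\|F\|_1^{1/3}\|F\|_2^{2/3}\le Cn^{-1/4}\,\|F\|_1^{1/3}\,n^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

In case (1), we may assume $m\le k$ by duality. Passing to a subinterval of $I$ can only decrease the total variation distance.

\step1 We first assume $\min(\ell,m)\ge n_1$, where $n_1$ is a large constant. Let $J=\iv{m,m+n-1}\subseteq I$, where $n/12$ is a power of two, and put $k'=N-m-n+2$. Apply \eqref{eq:diff} to $J$, and replace the two boundary vectors using \eqref{eq:expand}. The errors are controlled by \eqref{eq:key} with $(i,j)=(3,1)$ and $(1,3)$. With Proposition~\ref{prop:L1}, we obtain
\[
\TV{\mu_{N,J}-\nu_{N,J}}\ge\frac{\lambda_{m-1}\kappa_{k'-1}}{Z_N}\Big(cn^{3/4}-Cn^{7/4}\Big(\frac1m+\frac1{k'}\Big)\Big).
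\]
Take the largest admissible $n$ with $n\le\varepsilon\min(\ell,m)$, where $\varepsilon\in(0,1/2)$ is a small constant. Then $k'\ge k\ge m$ in case (1), and $\ell/2\le k'\le\ell$ in case (2). In both cases $n\le2\varepsilon\min(m,k')$. We fix $\varepsilon$ so small that the bracket is at least $cn^{3/4}/2$. For $n_1\ge24/\varepsilon$, such an $n$ exists and $n\asymp\min(\ell,m)$.

In case (1), we have $k'\le N\le3k'$, so the prefactor is of order $m^{-3/2}$. Applying Proposition~\ref{prop:reservoir} to $J$ gives
\[
\TV{\mu_{N,I}-\P^{\mathsf{exc}}_{N,I}}\ge\big(cn^{3/4}-Cn^{1/2}\big)m^{-3/2}.
\]
In case (2), we have $N\asymp\max(\ell,m)$, so the prefactor is of order $m^{-3/2}(N/\ell)^{1/2}\asymp m^{-1}n^{-1/2}$. Applying Proposition~\ref{prop:reservoir} to $I$ gives
\[
\TV{\mu_{N,I}-\P^{\mathsf{mea}}_{N,I}}\ge\big(cn^{1/4}-C\big)m^{-1}.
\]
If $n_1$ is large enough, the first term dominates in both displays, and we obtain the claimed bounds.

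\step2 Set $\ell_0=3n_1$. It remains to consider $\ell\ge\ell_0$ and $m<n_1$. Then $I$ contains $\iv{n_1,2n_1-1}$ in case (1), and $\iv{n_1,N}$ in case (2). Since $N\ge3n_1$, Step 1 applies to these intervals and bounds the distance from below by a positive constant. The rates in Theorem~\ref{thm:upper} are at most one, so this completes the proof. \qed

\end{document}
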